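\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\hfill$\Box$\medskip}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\fS}{{\mathfrak S}}

\begin{document}

\title{\bf A short proof of renormalizability for the translation-invariant non-commutative scalar model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Gurau, Magnen, Rivasseau and Tanasa that the $1/p^2$ scalar model on the four-dimensional Moyal space is renormalizable to all orders. The effective interaction is split into a part whose flow equation contains no Moyal phase, and a remainder which needs no subtraction and is never differentiated in the momenta. Oscillations are used in a single one-loop integral.
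\end{abstract}

\section{Introduction and motivation}

Field theories on the Moyal space are a basic test of whether renormalization survives when coordinates cease to commute. The most direct candidate, the $\phi^4$ action with the $\star$-product, fails this test. Its non-planar tadpole is ultraviolet finite but behaves like $1/k^2$ at small momentum, and chains of such tadpoles cannot be integrated in larger graphs. This is the UV/IR mixing of \cite{MRS}.

Grosse and Wulkenhaar obtained a renormalizable model by adding a harmonic potential, at the price of translation invariance \cite{GW}. Gurau, Magnen, Rivasseau and Tanasa kept that invariance by adding a term $a/(\theta^2p^2)$ to the kinetic operator, and showed that the resulting model is renormalizable to all orders \cite{GMRT}. Low orders have since been computed in detail \cite{B1,B2}.

The argument of \cite{GMRT} is, to our knowledge, the only all-order proof for this model. It assigns a scale to each line, selects trees adapted to the scales, and reads off the genus and the broken faces of subgraphs with the moves of Filk \cite{Filk}. Graphs of positive genus and planar graphs with several broken faces then receive their own oscillatory estimates. Subdivergences and sums over scales are left to the general multiscale theory \cite{Riv}.

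The proof given here needs none of these tools. It rests on one observation: an oscillation has to be exploited only at the step where it first appears. That step is a one-loop integral of a smooth function, and it gains a power of the scale. The gain survives all later steps when these are estimated in absolute value. The whole proof consists of a computation with Moyal phases, two inductions and a resummation of tadpoles.

Several ingredients are not new. The flow equation is Polchinski's \cite{Pol}, and the first induction is the standard one of Keller, Kopper and Salmhofer \cite{KKS}. Griguolo and Pietroni applied flow equations to the model with $a=0$, where perturbation theory requires an infrared cutoff \cite{GP}. The closest work is that of Becchi, Giusto and Imbimbo \cite{BGI1,BGI2} on the limit $\theta\to\infty$. They found the closed multi-trace equation that we use for the planar part and showed that it is renormalizable. They also saw that it needs a double-trace counterterm, which drops out of the massive planar amplitudes at the renormalization scale. They expected, but did not prove, that this sector accounts for all ultraviolet divergences at finite $\theta$. The idea of estimating the difference of two flows with the same counterterms appears at finite temperature in \cite{KMR}, and our integration by parts is the one used in \cite{GMRT}. What we add is the exact splitting at finite $\theta$ and the bound on the remainder, Lemma \ref{lemR}.

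Section \ref{secmodel} defines the model and ends with the theorem. Section \ref{secflow} contains all the estimates, and Section \ref{secren} identifies the counterterms and finishes the proof. Two graphs are discussed in Appendix \ref{secex} as an illustration.

\section{Model and Main Result}\label{secmodel}

\subsection{The $1/p^2$ model}

Write $\int_p=\int d^4p/(2\pi)^4$ and $p\wedge q=p_\mu\Theta^{\mu\nu}q_\nu$. The matrix $\Theta$ is antisymmetric, with two diagonal blocks $\left(\begin{smallmatrix}0&\theta\\-\theta&0\end{smallmatrix}\right)$ and $\theta>0$, so that $|\Theta q|=\theta|q|$. The action is
\begin{equation}\label{action}
S[\phi]=\frac12\int_p\Big(p^2+\mu^2+\frac{a}{\theta^2p^2}\Big)\phi(p)\phi(-p)
+\frac{\lambda}{4!}\int d^4x\;\phi\star\phi\star\phi\star\phi ,
\end{equation}
with $\mu^2\ge0$ and $a>0$. (The value $a=0$ gives back the naive model, which \cite{GMRT} also lists as non-renormalizable.) The propagator
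\[
C(p)=\frac{p^2}{(p^2)^2+\mu^2p^2+a/\theta^2}
\]
is smooth and $O(4)$-invariant. For every multi-index $w$ it obeys
\begin{equation}\label{Cbound}
|\partial^wC(p)|\le c_w(1+|p|)^{-2-|w|},\qquad |C(p)|\le \frac{c\,p^2}{(1+p^2)^2}.
\end{equation}
No other property of $C$ will be used.

\subsection{Moyal phases and Feynman graphs}

The number $n\ge2$ of external legs is always even. Their momenta $k=(k_1,\dots,k_n)$ lie in the space $H_n=\{\sum_i k_i=0\}$, on which we use $k_1,\dots,k_{n-1}$ as coordinates. For a set $I$ of legs put $k_I=\sum_{i\in I}k_i$ and $k|_I=(k_i)_{i\in I}$. We call $k$ \emph{non-exceptional} if $k_I\ne0$ for every non-empty proper subset $I$. For all $k$, exceptional or not, define
\begin{equation}\label{eta}
\eta(k)=\min\big(\{1\}\cup\{|k_I| : k_I\neq0\}\big)\in(0,1].
\end{equation}

For an ordered list $A=(q_1,\dots,q_j)$ of momenta, with sum $k_A$, let
\[
\varphi(A)=\frac12\sum_{i<l}q_i\wedge q_l,\qquad t(A)=\one[k_A=0]\,e^{i\varphi(A)},\qquad t(\emptyset)=1 .
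\]
Here $\one[\,\cdot\,]$ is an indicator, with values $0$ and $1$, and \emph{not} a Dirac distribution. One may think of $t$ as the normalized trace of a $\star$-product of plane waves. Concatenation of lists gives
\begin{equation}\label{concat}
\varphi(AB)=\varphi(A)+\varphi(B)+\tfrac12\,k_A\wedge k_B ,
\end{equation}
so $t(AB)=t(BA)$. Each permutation $\sigma\in\fS_n$ of the legs therefore defines a function
\[
T_\sigma(k)=\prod_{\text{cycles }(i_1\dots i_j)\text{ of }\sigma}t(k_{i_1},\dots,k_{i_j}),\qquad |T_\sigma|\le1 .
\]
The vertex factor of \eqref{action} is $-\frac{\lambda}{6}W$, where $W=\sum T_\sigma$ runs over the six $4$-cycles. It is symmetric, and it is real because reversing a cycle conjugates $T_\sigma$. Since all cyclic orders are included in $W$, we work with ordinary Feynman graphs and their usual symmetry factors. The overall momentum $\delta$ function is always omitted.

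\subsection{Cutoff and counterterms}

Fix a smooth function $\chi:\RR\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. For $\Lambda\ge1$ set
\[
C_\Lambda(p)=C(p)\,\chi\Big(\frac{1+p^2}{\Lambda^2}\Big).
\]
Thus $C_1=0$, and $C_\Lambda\to C$ as $\Lambda\to\infty$. The model with ultraviolet cutoff $\Lambda_0$ has propagator $C_{\Lambda_0}$ and vertices
\begin{equation}\label{vertices}
-\delta\mu^2-\delta Z\,p^2\quad\text{(two legs)},\qquad -\frac{\lambda+\delta\lambda}{6}\,W\quad\text{(four legs)}.
\end{equation}
Up to a rescaling of $\phi$, these counterterms only redefine the parameters $\mu^2$, $a$ and $\lambda$ of \eqref{action}. Let $\cA_n=\sum_{r\ge1}\lambda^r\cA_{n,r}$ be the sum of the connected graphs with $n$ amputated legs. The connected Schwinger functions are
\[
(2\pi)^4\delta\Big(\sum_i k_i\Big)\Big[\delta_{n,2}\,C_{\Lambda_0}(k_1)+\cA_n(k)\prod_{i}C_{\Lambda_0}(k_i)\Big].
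\]

\begin{theorem}[Main Result]\label{main}
The model \eqref{action} is perturbatively renormalizable to all orders. More precisely, there are real formal power series $\delta\mu^2,\delta Z=O(\lambda)$ and $\delta\lambda=O(\lambda^2)$, with coefficients depending on $\Lambda_0$, such that the following holds for all $n$ and $r$.
\begin{enumerate}
\item[(i)] At every non-exceptional $k$, $\cA_{n,r}(k)$ has a finite limit as $\Lambda_0\to\infty$.
\item[(ii)] For $0<\epsilon<1$ there are $c$ and $m$, independent of $\Lambda_0$, such that at every non-exceptional $k$
\[
|\cA_{n,r}(k)|\le c\,(1+|k|)^m\times
\begin{cases}\eta(k)^{-2-\epsilon}&\text{if } n=2,\\ \eta(k)^{-\epsilon}&\text{if } n\ge4.\end{cases}
\]
\item[(iii)] At each order in $\lambda$, the Schwinger functions converge as tempered distributions when $\Lambda_0\to\infty$.
\end{enumerate}
\end{theorem}

The exponents in (ii) do not depend on the order $r$, so infrared singularities do not pile up as they do in the naive model. Sections \ref{secflow} and \ref{secren} contain the proof.

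\section{Flow and Power counting}\label{secflow}

\subsection{The flow equation}

Let $V_2,V_4$ be symmetric vertex factors, given as formal series in $\lambda$ without constant term. We only ask that their coefficients be locally bounded Borel functions, and we set $V_n=0$ for $n>4$. For $1\le\Lambda\le\Lambda_0$, let $L_n^\Lambda(k)$ be the sum of the connected amputated graphs with these vertices and with propagator $C_{\Lambda_0}-C_\Lambda$. All loop integrals have bounded integrands of compact support. Hence $L_n^\Lambda$ is defined at \emph{every} $k\in H_n$, and $L_n^{\Lambda_0}=V_n$.

Put $\dot C=\partial_\Lambda C_\Lambda$. Differentiating a graph in $\Lambda$ selects one line. Cutting that line either leaves the graph connected or splits it in two. By Fubini's theorem this gives Polchinski's equation, pointwise in $k$:
\begin{equation}\label{flow}
-\partial_\Lambda L=\cD(L)+\cB(L,L),
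\end{equation}
where
\begin{align*}
\cD(L)_n(k)&=\frac12\int_p\dot C(p)\,L_{n+2}(k,p,-p),\\
\cB(L,L')_n(k)&=\frac12\sum_{|I|\text{ odd}}\dot C(k_I)\,L_{n'}(k|_I,-k_I)\,L'_{n''}(k|_{I^c},k_I).
\end{align*}
Here $n'=|I|+1$ and $n''=|I^c|+1$, so $n'+n''=n+2$. The form $\cB$ is symmetric. On the support of $\dot C$ we have $\Lambda^2/2\le1+p^2\le\Lambda^2$, and \eqref{Cbound} yields
\begin{equation}\label{Cdot}
|\partial^w\dot C(p)|\le c_w\Lambda^{-3-|w|},\qquad |\dot C(p)|\le c\,\Lambda^{-3}\min(1,p^2).
\end{equation}

At order $\lambda^r$, $L_n$ vanishes for $n>2r+2$, because a graph of that order has at most $r$ vertices. The right side of \eqref{flow} at $(r,n)$ involves only $(r,n+2)$ and lower orders. Every induction below therefore runs upwards in $r$ and, at fixed $r$, downwards in $n$ from $2r+2$. Estimates on formal series are meant coefficient by coefficient, and we omit the index $r$.

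The following notation treats bounds and convergence together. For a function $f(\Lambda,\Lambda_0,k)$ and a weight $h(\Lambda,k)\ge0$, we write $f=\cO(h)$ if
\begin{itemize}
\item for each $\epsilon>0$ there are $c,m$ such that $|f|\le c\,h\,\Lambda^\epsilon(1+|k|/\Lambda)^m$ for all $k$ and all $1\le\Lambda\le\Lambda_0$;
\item $f$ has a limit as $\Lambda_0\to\infty$ at each fixed $\Lambda$ and $k$.
\end{itemize}
This notation is compatible with sums and products. The factor $(1+|k|/\Lambda)^m$ changes at most by a constant in an upper bound when $k$ is replaced by $(k|_I,-k_I)$, or by $(k,p,-p)$ with $|p|\le\Lambda$. In every integral below, the first property provides an integrable majorant independent of $\Lambda_0$. The second property then passes to the integral by dominated convergence, and we shall not repeat this. In particular, for $\delta>0$ and $h$ independent of $\Lambda$,
\begin{equation}\label{integrate}
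f^\Lambda=\cO(\Lambda^{-1-\delta}h)\quad\Longrightarrow\quad\int_\Lambda^{\Lambda_0}f^u\,du=\cO(\Lambda^{-\delta}h).
\end{equation}

\subsection{Joining and splitting cycles}

We compute the effect of $\cB$ and $\cD$ on the functions $T_\sigma$. A list of legs is identified with the list of their momenta, and empty cycles are discarded.

In a term of $\cB$, let $\rho$ and $\rho'$ be permutations of the legs of the two factors. Write the cycles through the two new legs as $(A,-k_I)$ and $(k_I,B)$. Define $\rho\#\rho'\in\fS_n$ by replacing these two cycles by the single cycle $AB$ and keeping all others.

In $\cD$, call $\rho\in\fS_{n+2}$ \emph{linked} if the two new legs lie in one cycle $(p,A,-p,B)$. In that case define $\hat\rho\in\fS_n$ by replacing this cycle by the two cycles $A$ and $B$.

\begin{lemma}\label{lemT}
For every $k\in H_n$ the following hold.
\begin{enumerate}
\item[(a)] $T_\rho(k|_I,-k_I)\,T_{\rho'}(k|_{I^c},k_I)=T_{\rho\#\rho'}(k)$.
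\item[(b)] If $\rho$ is not linked, then $T_\rho(k,p,-p)=0$ for all $p$ but at most one.
\item[(c)] If $\rho$ is linked, then
\[
T_\rho(k,p,-p)=T_{\hat\rho}(k)+U_\rho(k)\,e^{ip\wedge k_A},
\]
where $|U_\rho|\le1$, and $U_\rho(k)=0$ whenever $k_A=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The cycles which avoid the new legs give the same factor on both sides, and we may assume it is non-zero. Then $k_A=k_I=-k_B$. By \eqref{concat}, both $t(A,-k_I)\,t(k_I,B)$ and $t(AB)$ equal $e^{i\varphi(A)+i\varphi(B)}$.

(b) The indicator of the cycle containing $p$ fixes the value of $p$.

(c) By \eqref{concat}, $t(p,A,-p,B)=e^{ip\wedge k_A}\,t(AB)$. If $k_A=0$ this equals $t(A)t(B)$, while if $k_A\neq0$ then $t(A)t(B)=0$. Hence
\[
t(p,A,-p,B)=t(A)t(B)+\one[k_A\ne0]\,t(AB)\,e^{ip\wedge k_A}.
\]
Multiply by the factors of the other cycles.
\end{proof}

\subsection{The planar part}

Insert an expression $\sum_\sigma T_\sigma P_\sigma$ into \eqref{flow} and drop the oscillating term of Lemma \ref{lemT}(c). This suggests the system $-\partial_\Lambda P_\sigma=F_\sigma$ for functions $P_\sigma$ on $H_n$, where
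\begin{equation}\label{F}
\begin{split}
F_\sigma(k)={}&\frac12\sum_{\substack{\rho\text{ linked}\\ \hat\rho=\sigma}}\int_p\dot C(p)\,P_\rho(k,p,-p)\\
&+\frac12\sum_{|I|\text{ odd}}\ \sum_{\rho\#\rho'=\sigma}\dot C(k_I)\,P_\rho(k|_I,-k_I)\,P_{\rho'}(k|_{I^c},k_I).
\end{split}
\end{equation}
It is a version of the planar equation of \cite{BGI1,BGI2}, and it contains no phase and no indicator.

Let $\tau$ take the Taylor polynomial of degree $4-n$ at $k=0$, with $\tau=0$ for $n>4$. Let $v_\sigma=-\lambda/6$ if $\sigma\in\fS_4$ is a $4$-cycle, and $v_\sigma=0$ in all other cases. We \emph{define} $P_\sigma$, in the inductive order described above, by
\begin{equation}\label{P}
P_\sigma^\Lambda=v_\sigma+\int_\Lambda^{\Lambda_0}(1-\tau)F_\sigma^u\,du-\int_1^\Lambda\tau F_\sigma^u\,du .
\end{equation}
At order $r\geq1$ and for $n>2r+2$ we put $P_\sigma=0$, which is consistent since $F_\sigma$ then vanishes too. The functions $P_\sigma$ are real and smooth, and they satisfy $-\partial_\Lambda P_\sigma=F_\sigma$. The recursion commutes with relabelling of the legs and with $O(4)$. So $P_\sigma$ is $O(4)$-invariant, and it is unchanged when $\sigma$ and $k$ are relabelled together.

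\begin{lemma}\label{lemP}
For $\sigma\in\fS_n$ and every multi-index $w$, we have $\partial^wP_\sigma=\cO(\Lambda^{4-n-|w|})$.
\end{lemma}

\begin{proof}
Put $d=4-n$. By \eqref{Cdot} and the induction hypothesis, the two lines of \eqref{F} contribute $\Lambda^4\Lambda^{-3}\Lambda^{2-n}$ and $\Lambda^{-3}\Lambda^{8-n'-n''}$, with a further $\Lambda^{-1}$ for each derivative. Thus
\[
\partial^wF_\sigma=\cO(\Lambda^{d-1-|w|})\qquad\text{for all } w .
\]
If $|w|>d$, the derivative annihilates $v_\sigma$ and $\tau F_\sigma$, and \eqref{integrate} gives the claim.

Let $|w|\le d$. The derivatives of $F_\sigma^u$ of order $d+1$ are $\cO(u^{-2})$. Taylor's formula gives $\partial^w(1-\tau)F^u_\sigma=\cO(|k|^{d+1-|w|}u^{-2})$, so the first integral in \eqref{P} contributes $\cO(|k|^{d+1-|w|}\Lambda^{-1})$. Next, $\partial^w\tau F^u_\sigma$ is a sum of monomials of degree $j-|w|$, with $|w|\le j\le d$, whose coefficients are $\cO(u^{d-1-j})$. Integrated over $[1,\Lambda]$ they give $\cO(|k|^{j-|w|}\Lambda^{d-j})$. Since $|k|\le\Lambda(1+|k|/\Lambda)$, all these terms are $\cO(\Lambda^{d-|w|})$, and so is $\partial^w v_\sigma$.
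\end{proof}

\subsection{The remainder}

Set
\[
P_n^\Lambda=\sum_{\sigma\in\fS_n}T_\sigma P_\sigma^\Lambda,\qquad V_n=P_n^{\Lambda_0}.
\]
The $V_n$ are symmetric, and they vanish for $n>4$ by \eqref{P}. From now on $L$ is built from these vertices, and $R=L-P$. Lemma \ref{lemT} gives the exact identity $\cD(P)+\cB(P,P)=-\partial_\Lambda P+E$, where
\begin{equation}\label{E}
E_n(k)=\frac12\sum_{\rho\text{ linked}}U_\rho(k)\int_pe^{ip\wedge k_A}\,\dot C(p)\,P_\rho(k,p,-p).
\end{equation}
Subtracting it from \eqref{flow} we obtain
\begin{equation}\label{Rflow}
-\partial_\Lambda R=E+\cD(R)+2\cB(R,P)+\cB(R,R),\qquad R^{\Lambda_0}=0 .
\end{equation}
Call an exponent $s$ \emph{admissible for $n$} if $0<s<4$ and $n+s>4$. This means $2<s<4$ for $n=2$, and $0<s<4$ for $n\ge4$. Write $\xi=(\Lambda\eta(k))^{-1}$.

\begin{lemma}\label{lemR}
For every $s$ admissible for $n$, we have $R_n=\cO(\Lambda^{4-n}\xi^s)$.
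\end{lemma}

\begin{proof}
At order $r$, $R_n=0$ for $n>2r+2$, which starts the induction. It suffices to show that each term on the right of \eqref{Rflow} is $\cO(\Lambda^{3-n}\xi^s)$. Indeed $3-n-s<-1$, so \eqref{integrate} applies with $h=\eta^{-s}$.

\smallskip\noindent\emph{The source.}
The function $f(p)=\dot C(p)P_\rho(k,p,-p)$ is smooth and supported in $|p|\le\Lambda$. By \eqref{Cdot} and Lemma \ref{lemP}, $\partial_p^wf=\cO(\Lambda^{-1-n-|w|})$. The integral in \eqref{E} is therefore $\cO(\Lambda^{3-n})$. Where $U_\rho\ne0$ we have $k_A\neq0$, hence $|k_A|\ge\eta(k)$, and
\[
\int_pe^{ip\wedge k_A}f(p)=\frac{1}{\theta^4|k_A|^4}\int_pe^{ip\wedge k_A}\Delta^2f(p).
\]
So $E_n$ is also $\cO(\Lambda^{3-n}\xi^4)$. Now use $\min(1,\xi^4)\le\xi^s$.

\smallskip\noindent\emph{The loop term.}
Every partial sum of $(k,p,-p)$ has the form $k_I$ or $k_I\pm p$. Since $s<4$, $\Lambda\ge1$ and $\eta\le1$,
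\[
\int_{|p|\le\Lambda}\eta(k,p,-p)^{-s}\,d^4p\le\int_{|p|\le\Lambda}\Big(\eta(k)^{-s}+\sum_{I,\pm}|k_I\pm p|^{-s}\Big)d^4p\le c\,\Lambda^4\eta(k)^{-s}.
\]
The exponent $s$ is admissible for $n+2$. Hence $\cD(R)_n=\cO(\Lambda^{-3}\Lambda^{2-n}\Lambda^4\xi^s)$, as required.

\smallskip\noindent\emph{The tree terms.}
Up to sign, the partial sums of $(k|_I,-k_I)$ are partial sums of $k$. Thus $\eta':=\eta(k|_I,-k_I)\ge\eta(k)$, and the same holds for $I^c$. We claim that at the orders already treated
\begin{equation}\label{key}
\dot C(k_I)\,R_{n'}(k|_I,-k_I)=\cO(\Lambda^{1-n'}\xi^{b})\qquad\text{for \emph{all} } 0<b<4 .
\end{equation}
For $n'\ge4$ this is the induction hypothesis together with \eqref{Cdot}. For $n'=2$ we use the zero of the propagator. If $k_I=0$ the left side vanishes. Otherwise $\eta'=\min(1,|k_I|)$, and \eqref{Cdot} gives $|\dot C(k_I)|\le c\Lambda^{-3}\eta'^2$. The exponent $2+b/2$ is admissible for $2$ and exceeds $b$, so
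\[
\Lambda^{-3}\eta'^2\cdot\Lambda^2(\Lambda\eta')^{-2-b/2}=\Lambda^{-1}\Lambda^{-2-b/2}\eta'^{-b/2}\le\Lambda^{-1}(\Lambda\eta')^{-b}\le\Lambda^{-1}\xi^b .
\]
This proves \eqref{key}.

For $\cB(R,P)$, multiply \eqref{key} with $b=s$ by $P_{n''}=\cO(\Lambda^{4-n''})$, and use $n'+n''=n+2$. In a term of $\cB(R,R)$ we may assume $n'\le n''$ by symmetry. Then either $n''\ge4$ or $n''=n=2$. In both cases $s-b$ is admissible for $n''$ when $b>0$ is small enough. Multiply \eqref{key} by $R_{n''}=\cO(\Lambda^{4-n''}\xi^{s-b})$. Both tree terms are thus $\cO(\Lambda^{3-n}\xi^s)$.
\end{proof}

\section{Renormalization}\label{secren}

At $\Lambda=1$ the propagator of $L$ is $C_{\Lambda_0}$. Lemmas \ref{lemP} and \ref{lemR} show that each coefficient of $L_n^1=P_n^1+R_n^1$ converges pointwise as $\Lambda_0\to\infty$, and that uniformly in $\Lambda_0$
\begin{equation}\label{final}
|L_n^1(k)|\le c\,(1+|k|)^m\,\eta(k)^{-s}\qquad\text{for $s$ admissible for $n$}.
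\end{equation}
It remains to replace $V_2$ and $V_4$ by vertices of the form \eqref{vertices}. Throughout this section $\Lambda=1$ and the external momenta are non-exceptional.

\subsection{The bare vertices}

By \eqref{P}, $P_\sigma^{\Lambda_0}$ is an $O(4)$-invariant polynomial of degree at most $4-n$, which depends only on the cycle type of $\sigma$.

If $\sigma$ has a fixed point, then $T_\sigma$ vanishes unless the corresponding leg has zero momentum. An external leg does not, and an internal line of zero momentum carries the factor $C_{\Lambda_0}(0)=0$. Such terms contribute nothing and can be deleted. We are left with
\begin{equation}\label{bare}
V_2(p,-p)=\alpha+\beta p^2,\qquad V_4(q)=\gamma\,W(q)+g\sum_{j=2}^4\one[q_1+q_j=0],
\end{equation}
where $\alpha,\beta,\gamma,g$ are real formal series depending on $\Lambda_0$. For $r=1$ and $n=4$ we have $F_\sigma=0$. Hence $\gamma=-\lambda/6+O(\lambda^2)$ and $g=O(\lambda^2)$.

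\subsection{The double-trace vertex is a mass term}

\begin{lemma}\label{lemM}
There is a real formal series $M=O(\lambda^2)$, depending on $\Lambda_0$ but not on $n$ or $k$, such that $L_n^1(k)$ is unchanged at non-exceptional $k$ when $(\alpha,g)$ is replaced by $(\alpha+M,0)$.
\end{lemma}

\begin{proof}
Draw each of the three terms proportional to $g$ as two pairs of legs joined by a dashed line. If $K$ is the momentum of the dashed line, its propagator is $g\,\one[K=0]$. Consider a dashed line in a connected graph.

If it is not a bridge, some spanning tree avoids it, so $K$ can be taken as one of the loop momenta. The integrand then vanishes almost everywhere and the amplitude is zero. If it is a bridge with external legs on both sides, then $K=\pm k_I\ne0$ and the amplitude is again zero.

In the remaining graphs, every dashed line is a bridge with no external leg on one side. Deleting all dashed lines therefore leaves all external legs in one component. This component is a graph of the theory with $g=0$, with some additional two-leg vertices. From each of these, a connected graph without external legs hangs by a dashed line of zero momentum. The hanging graphs are mutually disjoint, and their amplitudes do not depend on the momenta in the component.

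We sum over them independently, as in any resummation of tadpoles. Each additional vertex then receives the same constant $M$, namely $g$ times the sum of all connected graphs with one amputated dashed leg and no other external leg. At each order this is a finite sum of convergent integrals with real integrands.
\end{proof}

\subsection{End of the proof}

Choose
\[
\delta\mu^2=-\alpha-M,\qquad\delta Z=-\beta,\qquad\lambda+\delta\lambda=-6\gamma .
\]
By \eqref{bare} and Lemma \ref{lemM}, $\cA_n(k)=L_n^1(k)$ at every non-exceptional $k$. This gives (i), and \eqref{final} gives (ii).

The exceptional momenta form a null set in $H_n$. Outside it $\eta^{-s}\le1+\sum_I|k_I|^{-s}$, where $I$ runs over the non-empty proper subsets. For $s<4$, this bound is integrable on $H_n$ against any rapidly decreasing function. The external propagators are uniformly bounded and converge pointwise. Dominated convergence now gives (iii) for the connected Schwinger functions, and the others are finite sums of tensor products of these. Theorem \ref{main} is proved. \hfill$\Box$

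\section{Conclusions and perspectives}

The proof separates the two difficulties of the model. All subtractions take place in a system without phases, and all infrared singularities sit in a remainder without subtractions:

\begin{center}
\begin{tabular}{|l|c|c|}\hline
 & planar coefficients $P_\sigma$ & remainder $R_n$\\ \hline
size & $\Lambda^{4-n}$ & $\Lambda^{4-n}(\Lambda\eta)^{-s}$\\ \hline
momentum derivatives estimated & all & none\\ \hline
subtractions & $n=2,4$ & none\\ \hline
estimate uses $C(p)=O(p^2)$ & no & once, in \eqref{key}\\ \hline
\end{tabular}
\end{center}

The argument covers the massless case $\mu=0$, and in fact any real $O(4)$-invariant propagator obeying \eqref{Cbound}. No counterterm proportional to $1/p^2$ is needed. The finite renormalization of $a$ considered in \cite{GMRT} is permitted: if $a$ is replaced by a formal series in $\lambda$ with positive constant term and cutoff-independent coefficients, each coefficient of the propagator still obeys \eqref{Cbound}, and the inductions go through unchanged.

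Theorem \ref{main} concerns the sum of all graphs of a given order. We have not needed, and do not rederive, the power counting of individual graphs by genus given in \cite{GMRT}. Nor have we tried to find the exact infrared behaviour. The loss $\epsilon$ in (ii) cannot simply be dropped, since the four-point function has logarithmic singularities already at one loop \cite{B1}.

\appendix
\section{Examples of graphs}\label{secex}

These examples are not used in the proof.

\subsection{The tadpole}

Take $n=2$ at first order. Of the six $4$-cycles $\rho$, four have $\hat\rho=(12)$ and two have $\hat\rho=(1)(2)$. For $k\ne0$, equations \eqref{P} and \eqref{Rflow} give
\[
P_2^\Lambda(k,-k)=\frac\lambda3\int_pC_\Lambda(p),\qquad
R_2^\Lambda(k,-k)=-\frac\lambda6\int_p\big(C_{\Lambda_0}(p)-C_\Lambda(p)\big)e^{ip\wedge k}.
\]
The first term produces the usual mass counterterm. The second is the non-planar tadpole. At $\Lambda=1$, its limit as $\Lambda_0\to\infty$ behaves like $-\lambda/(24\pi^2\theta^2k^2)$ for small $k$. This accounts for the threshold $s=2$ in Lemma \ref{lemR}.

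\subsection{A two-point graph of genus one}

Insert a non-planar tadpole on the middle line of the planar sunset graph. Up to a constant the amplitude is
\[
\int_pD(p)\int_qC_{\Lambda_0}(q)\,C_{\Lambda_0}(q+p+k),\qquad
D(p)=C_{\Lambda_0}(p)^2\int_lC_{\Lambda_0}(l)\,e^{il\wedge p}.
\]
The two outer lines form a four-point subgraph with two broken faces. The total momentum entering each face vanishes identically, so the $q$ integral has no phase and grows like $\ln\Lambda_0$. This graph is non-planar, yet it contains a divergence proportional to $\ln\Lambda_0\int_pD(p)$, independent of $k$. The same mechanism was described for the planar sunset in \cite{BGI2}. In our proof the divergence is cancelled by the vertex $g$, which Lemma \ref{lemM} turns into a contribution to $\delta\mu^2$.

\end{document}
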